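\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[text={15.0cm,22.0cm}]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RCm}{R||C_{\max}}
\newcommand{\RA}{P|M(j)|C_{\max}}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\twp}{\mathrm{tw}_{\mathrm{p}}}
\newcommand{\twd}{\mathrm{tw}_{\mathrm{d}}}
\newcommand{\twi}{\mathrm{tw}_{\mathrm{i}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs for Scheduling with\\ Assignment Restrictions of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jansen, Maack and Solis-Oba proved that restricted assignment has a polynomial time approximation scheme when the incidence graph of jobs and machines has bounded rankwidth.
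We give a short proof.
Each machine declares slots for pieces of jobs, and what remains is to pair up equal tokens on adjacent vertices.
The dynamic program for this task treats jobs and machines alike and has a single rule: cancel two tokens that fit.
We also derive their three treewidth theorems from one dynamic program instead of three.
\end{abstract}

\section{Introduction}

An instance $I$ of scheduling on unrelated machines, $\RCm$, has $n$ jobs and $m$ machines.
Job $j$ may run on the machines of a set $M(j)$ and takes time $p_{ij}$ on $i\in M(j)$.
A schedule assigns each job $j$ to a machine of $M(j)$.
The load of a machine is the total time of its jobs, and we seek a schedule whose largest load, the \emph{makespan}, has the least possible value $\Opt$.
In \emph{restricted assignment}, $\RA$, we have $p_{ij}=p_j$ for all $i\in M(j)$.

Let $J(i)=\{j : i\in M(j)\}$.
Three graphs describe the restrictions.
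The \emph{primal graph} on the jobs makes each $J(i)$ a clique, and the \emph{dual graph} on the machines makes each $M(j)$ a clique; they have no other edges.
The bipartite \emph{incidence graph} joins each job $j$ to the machines of $M(j)$.

A polynomial time approximation scheme (PTAS) finds, for each fixed $\eps>0$, a schedule of makespan at most $(1+\eps)\Opt$ in polynomial time.
It is an FPTAS if the time is also polynomial in $1/\eps$.
A problem is fixed-parameter tractable (FPT) if it can be solved in time $f\cdot|I|^{\Oh(1)}$, where $f$ is a computable function of the parameters.

\paragraph{Related work.}
Lenstra, Shmoys and Tardos \cite{LST90} gave a $2$-approximation for $\RCm$ and ruled out ratios below $3/2$, even for $\RA$, unless $\mathsf{P}=\mathsf{NP}$.
Approximation schemes were later found for hierarchical \cite{OLL08}, nested \cite{MSW10,EL11} and tree-hierarchical \cite{EL11,Sch10} restrictions.
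Jansen, Maack and Solis-Oba \cite{JMS17} covered all these cases with a PTAS for incidence graphs of bounded rankwidth, and they also treated bounded treewidth.
Their paper is the closest earlier work.
Our comparisons refer to its arXiv version; we have not compared with the text of the later journal version.

The techniques we combine are known.
Guessing the makespan and describing a machine by a configuration of rounded sizes go back to Hochbaum and Shmoys \cite{HS87}, and jobs are matched to slots in, for example, \cite{MW15}.
Cutting small jobs into equal pieces comes from the Rounding Lemma of \cite{JMS17}, whose formulation is credited there to Rohwedder and Prohn.
Reassembling them along a forest is the argument of \cite{LST90}.
Counting vertices by label is the usual approach to matching and partition problems on graphs of bounded cliquewidth \cite{EGW01,MRAG06,HU18}, and Lemma~\ref{lem:pair} is a version of it with choices at the vertices.
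Lemma~\ref{lem:tw} is a weighted form of the standard treewidth algorithm for general factors (see \cite{Sze11}).

\paragraph{Results.}
We reprove the four theorems of \cite{JMS17}, keeping their numbers.
Write $\twp$, $\twd$ and $\twi$ for the treewidths of the primal, dual and incidence graph, and let $\Delta=\max_i|J(i)|$.

\begin{theorem}\label{thm:primal}
With $\twp$ as the only parameter, $\RCm$ is FPT.
\end{theorem}

\begin{theorem}\label{thm:pair}
Choose one of $\twd,\twi$ and one of $\Opt,\Delta$. With these two parameters, $\RCm$ is FPT.
\end{theorem}

\begin{theorem}\label{thm:fptas}
For each fixed $k$, there is an FPTAS for $\RCm$ on the instances with $\twd\le k$ or $\twi\le k$.
The problem is weakly \textsf{NP}-hard already when $\twd\le1$ and $\twi\le2$.
\end{theorem}

These are proved in Section~\ref{sec:tw}.
Section~\ref{sec:rw}, which is independent of it, proves the main theorem.

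\begin{theorem}\label{thm:rw}
For each fixed $k$, there is a PTAS for $\RA$ on the instances whose incidence graph has rankwidth at most $k$.
\end{theorem}

In the original proof, jobs travel through the decomposition tree in both directions.
The table is therefore indexed by a class of job sets going up and a class going down, and each entry is an optimum over representatives of these classes.
The recurrence ranges over six splitting vectors linked by translation maps, and its proof has to exchange representatives.

In our proof nothing travels down.
A machine fixes its slots at its own leaf, and from then on an empty slot is handled exactly like an unscheduled job.
The table is just the set of possible leftovers, and each step of the algorithm corresponds to forming one pair.
The rounding needs neither a linear program nor an initial $2$-approximation, and it leaves the graph unchanged.
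The only outside result used for Theorem~\ref{thm:rw} is the algorithm that finds the decomposition, which \cite{JMS17} needs as well.

\section{Preliminaries}

Throughout, $G=(V,E)$ is the incidence graph and $N(v)$ is the neighborhood of $v$ in $G$.
Processing times are nonnegative integers, no $M(j)$ is empty, and $0<\eps\le1$.
The case $\Opt=0$ is trivial to recognize and solve, so we assume $\Opt\ge1$.

\paragraph{Guessing the makespan.}
An \emph{$\alpha$-test} receives an integer $T\ge1$ and either returns a schedule of makespan at most $\alpha T$ or correctly reports that $\Opt>T$.
Binary search between $0$ and the sum of all processing times finds a $T$ for which the test returns a schedule while $\Opt>T-1$.
Then $T\le\Opt$.
So polynomially many $\alpha$-tests give an $\alpha$-approximation.

\paragraph{Tree decompositions and treewidth.}
A \emph{tree decomposition} of a graph is a tree whose nodes carry vertex sets, called bags.
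Each edge must lie in a bag, and the bags containing any one vertex must form a nonempty subtree.
The \emph{treewidth} is the least $k$ for which bags of size at most $k+1$ suffice.
Every clique lies in a bag, because pairwise intersecting subtrees of a tree have a common node.
If the treewidth is at most $k$, Bodlaender's algorithm \cite{Bod96} finds a decomposition with bags of size at most $k+1$ in time $f(k)$ times the number of vertices, for a computable $f$.

\paragraph{Branch decompositions and rankwidth.}
A \emph{branch decomposition} of $G$ is a tree with leaf set $V$ and inner nodes of degree three.
Each tree edge splits $V$ into two sides.
The decomposition has \emph{width} at most $k$ if, for every tree edge, the adjacency matrix between the two sides has rank at most $k$ over $\mathrm{GF}(2)$.
The least possible width is the \emph{rankwidth} of $G$.
For fixed $k$, Hlin\v{e}n\'y and Oum \cite{HO08} find a decomposition of width at most $k$ in time $\Oh(|V|^3)$ if one exists.

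We root the tree by subdividing an edge, and we identify each node with the set of leaves below it.
Thus the root is $V$, and every inner node is the disjoint union of its two children.
A matrix of rank at most $k$ over $\mathrm{GF}(2)$ has at most $2^k$ different rows, so
\begin{equation}\label{eq:types}
\bigl|\{N(v)\setminus X : v\in X\}\bigr|\le 2^k\qquad\text{for every node }X.
\end{equation}

\section{Treewidth Results}\label{sec:tw}

By the following known observation (compare \cite{KV00}), the incidence graph is the only one we need to consider.

\begin{lemma}\label{lem:compare}
We have $\Delta\le\twp+1$, $\twi\le\twp+1$ and $\twi\le\twd+1$.
\end{lemma}

\begin{proof}
In an optimal tree decomposition of the primal graph, each clique $J(i)$ lies in a bag.
This gives the first bound.
For every machine $i$, attach to such a bag a new leaf with bag $J(i)\cup\{i\}$.
The result is a tree decomposition of $G$, which gives the second bound.
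For the third, exchange jobs and machines.
\end{proof}

\subsection*{Dynamic Program}

\begin{lemma}\label{lem:tw}
Let $\twi\le k$ and $L\ge 2$.
Suppose that for each machine $i$ the sums $\sum_{j\in A}p_{ij}$ with $A\subseteq J(i)$ take at most $L$ values in $[0,T]$.
Then in time $(f(k)+L^{\Oh(k)})\,|I|^{\Oh(1)}$ we can find a schedule of makespan at most $T$ or conclude that none exists.
\end{lemma}

\begin{proof}
For $F\subseteq E$, let $w_F(j)$ be the number of edges of $F$ at job $j$, and let $w_F(i)=\sum_{ij\in F}p_{ij}$ for a machine $i$.

Take a rooted tree decomposition of $G$ with bags of size at most $k+1$.
For each $e\in E$, attach a new leaf with bag $e$ to a bag containing $e$.
By duplicating bags and adding empty leaves, give every inner node two children.
For a node $t$, let $E_t$ be the set of edges whose leaves are in the subtree of $t$.
Let $B_t$ be the set of vertices that meet both $E_t$ and $E\setminus E_t$.
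These vertices lie in the bag of $t$, so $|B_t|\le k+1$.

Call $F\subseteq E_t$ \emph{valid at $t$} if $w_F(i)\le T$ for all machines $i$ and $w_F(j)\le1$ for all jobs $j$, with $w_F(j)=1$ whenever all edges at $j$ lie in $E_t$.
The sets valid at the root are the schedules we want.
The \emph{profile} of a valid set is the restriction of $w_F$ to $B_t$, and there are at most $L^{k+1}$ profiles.

We store one valid set for each profile that occurs.
At a leaf this is trivial, as $|E_t|\le1$.
At a node $t$ with children $\ell$ and $r$, we form all unions of a set stored at $\ell$ and a set stored at $r$, and we keep one valid union per profile.

No profile is lost.
If $F$ is valid at $t$, then $F\cap E_\ell$ is valid at $\ell$, so by induction some $F'$ with the same profile is stored at $\ell$.
Replacing $F\cap E_\ell$ by $F'$ can change $w_F(v)$ only if all edges at $v$ lie in $E_\ell$.
Such a vertex is not in $B_t$, and it meets its constraint because $F'$ is valid.
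So the new set is valid at $t$ and has the profile of $F$.
Doing the same at $r$ produces one of the unions we formed.
\end{proof}

\paragraph{Results.}
By Lemma~\ref{lem:compare}, a bound on $\twp$ or $\twd$ gives a bound on $\twi$.
For the parameter $\Delta$, Lemma~\ref{lem:tw} with $L=2^\Delta$ is a $1$-test.
For the parameter $\Opt$, apply it with $L=T+1$ for $T=1,2,\dots$ until it succeeds.
This proves Theorem~\ref{thm:pair}, and Theorem~\ref{thm:primal} follows because $\Delta\le\twp+1$.

For Theorem~\ref{thm:fptas}, let $q=\lceil1/\eps\rceil$.
Given $T$, rescale time so that $T=qn$, round all processing times down to integers, and apply Lemma~\ref{lem:tw} with $L=qn+1$.
If it finds no schedule, then $\Opt>T$.
Otherwise, undoing the rounding adds at most $n\le\eps T$ to each load.
This is a $(1+\eps)$-test whose running time, for fixed $k$, is polynomial in $|I|$ and $1/\eps$.
Finally, \textsc{Partition} is a scheduling problem on two identical machines, where $\twd\le1$ and $\twi\le2$.
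\qed

\section{Rankwidth Results}\label{sec:rw}

We construct a $(1+\eps)$-test for $\RA$.
Let $q=\lceil3/\eps\rceil$ and rescale time so that the target is $T=q^2n$.
If some $p_j$ exceeds $T$, we report $\Opt>T$.
Otherwise we give each job \emph{pieces} of total size at most $p_j$:
\begin{itemize}
\item a \emph{big} job, with $p_j>qn$, has one piece of size $n\lfloor p_j/n\rfloor$;
\item a \emph{small} job, with $p_j\le qn$, has $\lfloor p_j\rfloor$ pieces of size $1$.
\end{itemize}
All sizes belong to $S=\{1\}\cup\{n,2n,\dots,q^2n\}$, which has at most $q^2+1$ elements.
A \emph{placement} puts each piece of each job $j$ on a machine of $M(j)$, so that no machine receives total size more than $T$.
Pieces of the same job may go to different machines.
If $\Opt\le T$, then a placement clearly exists.

\begin{lemma}[Rounding Lemma]\label{lem:round}
A placement can be turned in polynomial time into a schedule of makespan at most $(1+3/q)T$.
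\end{lemma}

\begin{proof}
Let $H$ be the graph that joins each job to the machines holding its pieces.
A job of degree at least two in $H$ is small.
If $H$ has a cycle, let every job on it move one piece from the machine before it to the machine after it.
This changes no load and creates no edge, and we repeat it until an edge of the cycle disappears.
In this way $H$ becomes a forest.

Root each tree that has an edge at a machine.
Assign a job $j$ of degree zero to any machine of $M(j)$, a job of degree one to its neighbor, and a job of larger degree to one of its children.

A machine receives at most one job of the last kind, namely its parent, and that job has length at most $qn$.
Its other jobs have all their pieces on it.
At most $q$ of them are big, since a big job's piece has size at least $qn$.
A big job exceeds its piece by less than $n$, and a small job exceeds the total of its pieces by less than $1$.
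Hence the load is at most $T+qn+qn+n\le(1+3/q)T$.
\end{proof}

\subsection*{Dynamic Program}

We find a placement by solving a problem in which jobs and machines play the same role.
There are $d$ colors, and each vertex $v$ of $G$ has a list $\mathcal{L}_v$ of multisets of colors, each with at most $T$ elements.
A \emph{partial solution} on $X\subseteq V$ is built in two steps.
First, every $v\in X$ picks a multiset from $\mathcal{L}_v$ and receives one \emph{token} of the corresponding color for each element.
Second, some tokens are grouped into disjoint pairs, where the two tokens of a pair must have the same color and lie on adjacent vertices.
Unpaired tokens are \emph{open}.
A \emph{solution} is a partial solution on $V$ without open tokens.

\begin{lemma}[Pairing Lemma]\label{lem:pair}
Given a branch decomposition of width at most $k$, we can find a solution or conclude that none exists in time $(|V|T+1)^{\Oh(d2^k)}$.
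\end{lemma}

\begin{proof}
Let $X$ be a node of the decomposition.
A token of color $s$ on $v\in X$ has \emph{$X$-type} $(s,N(v)\setminus X)$.
The \emph{$X$-profile} of a set of such tokens is the multiset of their $X$-types.
By \eqref{eq:types} there are at most $d2^k$ types, and hence at most $R=(|V|T+1)^{d2^k}$ profiles.
Working up from the leaves, we compute
\[
P(X)=\{\text{$X$-profile of the open tokens of }\pi \;:\; \pi\text{ is a partial solution on }X\}.
\]
A solution exists if and only if $P(V)$ contains the empty profile.
At a leaf $\{v\}$ no pairs are possible, so $P(\{v\})$ is read off from $\mathcal{L}_v$.

Let $X$ have children $Y$ and $Z$.
Whether a token on $Y$ may be paired with a token on $Z$ depends only on the $Y$-type of the first and the $Z$-type of the second.
Indeed, if $y,y'\in Y$ have the same neighbors outside $Y$, and $z,z'\in Z$ have the same neighbors outside $Z$, then
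\[
yz\in E\iff y'z\in E\iff y'z'\in E .
\]
We say that the two types \emph{fit} if such tokens may be paired.

The \emph{state} of a partial solution on $X$ is $(\alpha,\beta)$, where $\alpha$ is the $Y$-profile of its open tokens on $Y$ and $\beta$ is the $Z$-profile of its open tokens on $Z$.
We claim that the states that occur are exactly those reachable from $P(Y)\times P(Z)$ by repeating the following move:
\begin{center}
\emph{delete one element of $\alpha$ and one element of $\beta$ that fit.}
\end{center}
The partial solutions with no pair between $Y$ and $Z$ are the unions of one on $Y$ and one on $Z$, so their states form $P(Y)\times P(Z)$.
Every other partial solution arises from one of these by adding its pairs between $Y$ and $Z$ one at a time, and each addition is a move.
Conversely, any move from the state of a partial solution is realized by pairing two open tokens of the deleted types.
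This proves the claim.

A graph search over at most $R^2$ states therefore finds them all.
To obtain $P(X)$, merge $\alpha$ and $\beta$ in each state and replace every type $(s,A)$ by $(s,A\setminus X)$.
With each profile and state we store the first partial solution found for it, so the root yields a solution if there is one.
The total time is $R^{\Oh(1)}$.
\end{proof}

\paragraph{Results.}
Use the sizes in $S$ as colors.
The list of a job has a single entry, the multiset of the sizes of its pieces.
The list of a machine consists of all multisets over $S$ with sum at most $T$, of which there are at most $(T+1)^{|S|}$.
We call the tokens on machines \emph{slots}.

A solution pairs every piece of every job $j$ with its own slot of the same size on a machine of $M(j)$, and so it gives a placement.
Conversely, a placement gives a solution: each machine picks one slot for each piece it receives.
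Thus if Lemma~\ref{lem:pair} finds no solution, then $\Opt>T$.
If it finds one, Lemma~\ref{lem:round} gives a schedule of makespan at most $(1+3/q)T\le(1+\eps)T$.

This is the required test.
Once the decomposition has been computed, the whole algorithm, including the binary search, takes time
\[
\bigl((n+m)/\eps\bigr)^{\Oh(2^k/\eps^2)}\cdot|I|^{\Oh(1)}.
\]
Theorem~\ref{thm:rw} follows. \qed

\subsection*{Machine Types}

The Pairing Lemma also allows jobs to make choices, and this gives an extension at little cost.
Suppose the machines come partitioned into $K$ classes, and job $j$ takes time $p_{cj}$ on every machine of $M(j)$ in class $c$.
Without assignment restrictions, this is the setting of \cite{BW12}.

\begin{theorem}
For fixed $K$ and $k$, there is a PTAS for such instances of $\RCm$ whose incidence graph has rankwidth at most $k$.
\end{theorem}

\begin{proof}
Rescale as above and use the colors $(c,s)$, where $c$ is a class and $s\in S$.
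The list of job $j$ has one entry for each class $c$ that meets $M(j)$ and satisfies $p_{cj}\le T$.
This entry consists of the pieces of a job of length $p_{cj}$, marked with $c$.
A machine of class $c$ has the same list as before, marked with $c$.
A schedule of makespan at most $T$ gives a solution.
A solution selects a class for each job and gives a placement within each class.
Apply Lemma~\ref{lem:round} to each class separately; its proof only needs the number of jobs to be at most $n$.
\end{proof}

\end{document}
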